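\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{eucal}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbh}{\mathbb{H}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\mer}{\mathrm{mer}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\An}{\mathsf{An}}
\newcommand{\reg}{\mathsf{r}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
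\newtheorem{definition}[theorem]{Definition}
\newtheorem{facts}[theorem]{Facts}

\title[Regulators in the analytic topology]{Regulator Maps for Higher Chow Groups\\ in the Analytic Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Milnor $K$-sheaves of holomorphic functions detect algebraic cycles which Deligne cohomology cannot see. On an irregular complex projective variety, a very general sum of products of line bundles in $\Pic^0$ with constant symbols has zero regulator, yet its analytic class determines the summands up to countably many possibilities. We also show that the real regulator on analytic $K_2$ is surjective for every curve defined over $\overline{\bbq}$, and that only countably many curves have this property. The main tool is a finiteness theorem for sections of these non-coherent sheaves.
\end{abstract}

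\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth connected complex projective variety of positive dimension. Bloch's cycle map \cite{Bl2}
\[
\Reg\colon CH^p(X,m)\longrightarrow H^{2p-m}_{\scD}(X;\bbz(p))
\]
measures higher Chow cycles by analytic means, and dos Santos, Hardt and Lima-Filho \cite{dSHL} give formulas for a regulator of this kind in terms of currents. Any such formula is limited by its target, since over $\bbc$ the kernel of $\Reg$ is usually very large. The classical ways of detecting elements of the kernel are algebraic: one spreads a cycle out, or uses the countability of Chow varieties \cite{Mum,Roi,Bl3}.

A finer analytic target is the cohomology of the sheaves $\scK_n$ of Milnor $K$-groups of holomorphic functions. Bloch \cite{Bl1} used $\scK_2$ and the dilogarithm to refine the Deligne class of codimension two cycles. Esnault and Levine \cite{EL} showed that this refinement is not injective. We ask here whether analytic $K$-cohomology sees any algebraic class that Deligne cohomology misses, and how large its own regulator is. We answer the first question for $H^1$, and the second for $H^0$ of curves. All groups have rational coefficients.

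For $n\ge2$ there is a natural map
\[
\An\colon CH^n(X,n-1)\longrightarrow H^1(X^{\an},\scK_n).
\]
Put $B_N=\big(\Pic^0(X)\times(\bbc^\times)^{n-1}\big)^N$. To a point $b=(L_i,a_{i2},\dots,a_{in})_{i\le N}$ of $B_N$ attach the cycle
\[
z(b)=\sum_{i=1}^N\,[L_i]\cdot\{a_{i2},\dots,a_{in}\}\ \in\ CH^n(X,n-1).
\]
All these cycles have zero regulator. A subset of a connected complex manifold is \emph{thin} if it lies in countably many locally closed complex submanifolds of smaller dimension. \emph{Very general} means outside a thin subset.

\begin{thmA}
Let $n\geq 2$.
\begin{enumerate}[\rm a.]
\item Assume $H^1(X,\scO)\ne0$. For every $N$, the fiber of $\An\circ z$ through a very general point of $B_N$ is countable.
\item Assume $H^1(X,\scO)\neq0$ or $n\ge3$. Then the kernel of $\Reg$ on $CH^n(X,n-1)$ has an image of uncountable dimension in $H^1(X^{\an},\scK_n)$.
\end{enumerate}
\end{thmA}

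In the case excluded from b., namely $n=2$ and $H^1(X,\scO)=0$, the regulator is expected to be injective. Theorem A is the analytic counterpart of the theorems of Mumford and Roitman. It does not follow from the algebraic statement, because $\An$ has a kernel (Proposition \ref{prop:kernel}). We know of no earlier proof that $\An$ is nonzero on the kernel of $\Reg$.

Now let $C$ be a smooth projective curve of genus at least one. The real regulator on algebraic $K_2(C)$ has countable image \cite{Bei}, and it vanishes on a very general curve of large genus \cite{Col,GG}. Beilinson conjectured that its image spans $H^1(C,\bbr)$ when $C$ is defined over $\overline\bbq$. On analytic sections the regulator takes the form
\[
\reg\colon H^0(C^{\an},\scK_2)\longrightarrow H^1(C,\bbr/\Delta),
\]
where $\Delta$ is a countable group of values of the dilogarithm. Its definition involves no arithmetic, but it singles out a countable class of curves containing the arithmetic ones.

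\begin{thmB}\hfill
\begin{enumerate}[\rm a.]
\item If $C$ is defined over $\overline\bbq$, then $\reg$ is surjective.
\item Up to isomorphism, $\reg$ is surjective for only countably many curves. For a very general curve of genus $g\ge1$ its image is countable.
\end{enumerate}
\end{thmB}

These results fall short of the two central problems nearby. They do not prove Beilinson's conjecture, because the sections constructed in Theorem B.a are transcendental. Nor do they treat zero-cycles on surfaces; see Section \ref{subsec:beyond}.

The paper is organized as follows. Section \ref{sec:prel} fixes notation and defines $\An$ and $\reg$.

The main step is Section \ref{sec:fin}. An analytic relation between cycles may involve arbitrary holomorphic functions on small open sets, so no Chow variety parametrizes such relations. We show that a class in the $K$-theory of a field has a smallest algebraically closed field of definition. When a section of the sheaf is written locally over these fields, the functions on one chart are algebraic over those on the next. The gluing equations then have a Fredholm property, and all sections lie in countably many finite-dimensional holomorphic families. The first part of this argument adapts the notion of canonical base from stability theory \cite{Pil}. The second follows the method of Kuranishi and Douady \cite{Dou}.

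In Section \ref{sec:rec} we run Mumford's argument with differential forms on these families and prove Theorem A. Section \ref{sec:reg} proves Theorem B. The surjectivity comes from Belyi's theorem and an explicit symbol built from the square root of a modular form of weight two. The converse uses an infinitesimal argument in the spirit of \cite{Col,GG}. The last section exhibits classes killed by $\An$, and a stratification lemma is proved in the Appendix.

\section{Preliminaries}\label{sec:prel}

Manifolds are second countable, submanifolds are locally closed, and fields have characteristic zero.

\subsection{Milnor $K$-groups}
For a commutative ring $R$ put $\Lambda^n(R)=\bigwedge^n_\bbq(R^\times\otimes\bbq)$. Let $K_n(R)$ be its quotient by the elements $u\wedge(1-u)\wedge u_3\wedge\dots\wedge u_n$, where all entries are units. For a local ring with infinite residue field this is $K_n^M(R)\otimes\bbq$. We use the following standard facts; see \cite[Ch.~7]{GS} for the first two and \cite{Ker} for the third.

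\begin{facts}\label{facts}\hfill
\begin{enumerate}[a.]
\item If $R$ is a regular local ring with fraction field $F$ and residue field $k$, there is a homomorphism $K_n(F)\to K_n(k)$ sending each symbol of units of $R$ to its reduction.
\item For every field extension $F\subset F'$, the map $K_n(F)\to K_n(F')$ is injective. For a Galois extension its image is the group of invariants. (This follows from a.\ and the norm maps.)
\item Let $\scO_x\subset\scM_x$ be the holomorphic and meromorphic germs at a point of a Riemann surface. The tame symbol gives an exact sequence
\[
0\to K_n(\scO_x)\to K_n(\scM_x)\xrightarrow{\ \partial_x\ }K_{n-1}(\bbc)\to0 .
\]
\end{enumerate}
\end{facts}

For a field $F$ of meromorphic functions, $u_1\wedge\dots\wedge u_n\mapsto\bigwedge du_l/u_l$ defines a homomorphism $\dlog$ from $K_n(F)$ to meromorphic $n$-forms.

\subsection{Analytic $K$-cohomology}
On a complex manifold, $\scK_n$ is the sheaf associated with $U\mapsto K_n(\scO(U))$. The top Zariski cohomology sheaf of the motivic complex $\bbq(n)$ is the algebraic Milnor $K$-sheaf \cite{Ker}. The edge map, followed by change of topology, gives
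\[
\An\colon CH^n(X,n-1)=H^{n+1}(X,\bbq(n))\longrightarrow H^1(X^{\an},\scK_n).
\]
Up to a fixed sign, $\An([L]\cdot\alpha)$ is the image of $[L]\in H^1(\scO^\times)$ under the sheaf map $u\mapsto u\wedge\alpha$.

The Deligne class of $L\in\Pic^0(X)$ is a sum of products $\gamma\cdot u$, with $\gamma\in H^1(X,\bbz)$ and $u\in\bbc^\times=H^1_\scD(\mathrm{pt};\bbz(1))$. The regulator is multiplicative, and $H^j_\scD(\mathrm{pt};\bbz(j))=0$ for $j\ge2$. Hence $\Reg(z(b))=0$. For the same reason $\Reg([L]\cdot\alpha)=0$ for every line bundle $L$ and every $\alpha\in K_{n-1}(\bbc)$ when $n\ge3$.

On a compact Riemann surface $C$, let $\scK_n^{\mer}$ be the analogous sheaf built from meromorphic functions. For a global section $\xi$ write $\partial\xi=\sum_x x\otimes\partial_x\xi$, a finite sum. By Facts \ref{facts}.c, the sections of $\scK_2$ are the sections of $\scK_2^{\mer}$ with $\partial\xi=0$. The long exact sequence also gives
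\begin{equation}\label{eq:gersten}
\An\Big(\sum_k[\scO(y_k)]\cdot\alpha_k\Big)=0\iff \sum_k y_k\otimes\alpha_k\in\partial H^0(C,\scK_n^{\mer}).
\end{equation}

\subsection{The regulator on analytic $K_2$}
We recall the real form of Bloch's construction \cite{Bl1}. For holomorphic units $u,v$ put
\[
\eta(u\wedge v)=\log|u|\,d\arg v-\log|v|\,d\arg u .
\]
Then $d\eta=\im\dlog$, and $\eta(h\wedge(1-h))=dD(h)$, where $D$ is the Bloch--Wigner dilogarithm.

Let $\Delta\subset\bbr$ consist of the sums $\sum c_kD(z_k)$ with $c_k\in\bbq$ and $\sum c_k\,z_k\wedge(1-z_k)=0$ in $\Lambda^2(\bbc)$. Such a sum is constant on the smallest $\overline\bbq$-subvariety of $(\bbc-\{0,1\})^r$ containing $(z_1,\dots,z_r)$, since its differential vanishes there. So $\Delta$ is countable.

Given $\xi\in H^0(C,\scK_2)$, cover $C$ by discs $U_i$ on which $\xi$ lifts to $\xi_i\in\Lambda^2(\scO(U_i))$, and write $\eta(\xi_i)=dG_i$. Locally on $U_i\cap U_j$ one has $\xi_i-\xi_j=\sum c_k\,h_k\wedge(1-h_k)$. The function $G_i-G_j-\sum c_kD(h_k)$ is locally constant and well defined modulo $\Delta$. The resulting cocycle defines $\reg(\xi)\in H^1(C,\bbr/\Delta)$.

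Explicitly, cut a loop $\gamma$ into paths $\gamma_s\subset U_{i(s)}$ with end points $o_s$. Write $\xi_{i(s+1)}-\xi_{i(s)}=\sum_k c_{sk}\,h_{sk}\wedge(1-h_{sk})$ near $o_s$. Then
\begin{equation}\label{eq:period}
\reg(\xi)(\gamma)=\sum_s\int_{\gamma_s}\eta(\xi_{i(s)})+\sum_{s,k}c_{sk}\,D(h_{sk}(o_s))\pmod\Delta .
\end{equation}
On algebraic classes this is the usual real regulator, read modulo $\Delta$.

\section{Fields of definition and finiteness}\label{sec:fin}

We state the two results of this section first and prove them afterwards. A subfield $M\subset\Omega$ \emph{supports} $\xi\in K_n(\Omega)$ if $\xi$ comes from $K_n(M)$.

\begin{proposition}\label{prop:field}
Let $\Omega$ be algebraically closed and $\xi\in K_n(\Omega)$.
\begin{enumerate}[\rm a.]
\item There is a smallest algebraically closed subfield $k(\xi)$ supporting $\xi$. It does not change when $\Omega$ is enlarged.
\item If a subfield $F$ supports $\xi$, then so does $F\cap k(\xi)$.
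\end{enumerate}
\end{proposition}

Let $\pi\colon\scC\to T$ be a smooth proper holomorphic family of compact Riemann surfaces $C_t$. For a holomorphic map $\tau\colon P\to T$, write $\scC_P$ for the pull-back and $C_p$ for its fibers. A \emph{disc} in $\scC_P$ is an open set identified, over $P$, with the product of $P$ and a disc in $\bbc$. We denote its fiber coordinate by $w$.

\begin{definition}
A \emph{presentation} over a finite-dimensional complex manifold $P$ consists of a holomorphic map $\tau\colon P\to T$, a finite cover of $\scC_P$ by discs $U_i$, finitely many holomorphic functions $f_i=(f_{i,l})_l$ on each $U_i$, and formal sums
\[
\Xi_i=\sum_{J}c_{i,J}\,f_{i,J_1}\wedge\dots\wedge f_{i,J_n},\qquad c_{i,J}\in\bbq .
\]
A point $p\in P$ is \emph{effective} if no $f_{i,l}$ vanishes identically on $U_i\cap C_p$, and the restrictions of the $\Xi_i$ glue to a section $\Xi_p$ of $\scK_n^{\mer}$ on $C_p$.
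\end{definition}

No gluing is required at the other points of $P$.

\begin{theorem}\label{thm:fin}
There are countably many presentations with the following property. Every pair $(t,\xi)$, with $t\in T$ and $\xi\in H^0(C_t,\scK_n^{\mer})$, equals $(\tau(p),\Xi_p)$ for an effective point $p$ of one of them.
\end{theorem}

\subsection{The smallest field}

\begin{proof}[Proof of Proposition \ref{prop:field}]
By Facts \ref{facts}.b, whether a subfield supports $\xi$ is unaffected by enlarging $\Omega$. So we may assume that $\Omega$ has infinite transcendence degree, and the second assertion of a.\ follows from the first.

Let $\mathcal S$ be the set of algebraically closed subfields of finite transcendence degree that support $\xi$. Every algebraically closed supporting field contains a member of $\mathcal S$. Fix $a\in\Omega^r$ such that $\bbq(a)$ supports $\xi$. For an algebraically closed subfield $M$, let $W(M)\subset\mathbb A^r_\Omega$ be the smallest closed subvariety defined over $M$ and containing $a$. It is irreducible.

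Choose $M\in\mathcal S$ for which $W=W(M)$ has the largest dimension. Let $k\subset M$ be the algebraic closure of the smallest field of definition of $W$ \cite{Wei}.

We claim that $k$ lies in every $M'\in\mathcal S$. Choose $\sigma\in\mathrm{Aut}(\Omega/M)$ such that $M\cdot\sigma M'$ is algebraically independent from $M(a)$ over $M$. Then
\[
W=W\big(\overline{M\cdot\sigma M'}\big)\subset W(\sigma M').
\]
Since $\sigma$ fixes $\xi$, the field $\sigma M'$ belongs to $\mathcal S$. Maximality gives $W=W(\sigma M')$, hence $k\subset\sigma M'$. As $\sigma$ fixes $k$, we get $k\subset M'$.

It remains to see that $k$ supports $\xi$. The variety $W$ descends to a $k$-variety $V$, with $k(V)=k(a)$ and $M(V)=M(a)$. Let $\xi'\in K_n(k(a))$ and $\xi''\in K_n(M)$ map to $\xi$. They agree in $K_n(M(V))$ by Facts \ref{facts}.b. Choose a smooth $k$-point of $V$ at which all entries of an expression for $\xi'$ are units. The specialization $K_n(M(V))\to K_n(M)$ at this point fixes $\xi''$ and sends $\xi'$ into $K_n(k)$. This proves a., with $k(\xi)=k$.

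For b., note that $k\subset\overline F$, and that $k$ is stable under $G=\mathrm{Gal}(\overline F/F)$ by uniqueness. Thus $k$ is a Galois extension of $k^G=F\cap k$, and its Galois group is the image of $G$. The preimage of $\xi$ in $K_n(k)$ is invariant, so it descends to $F\cap k$ by Facts \ref{facts}.b.
\end{proof}

\subsection{The gluing equations}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
Fix countably many charts covering $\scC$, each embedded by $(w,\pi)$ as an open subset of $\bbc\times T$, and a countable basis of open sets of $T$. Call a disc $\{|w-w_0|<\rho\}$ in a fiber \emph{rational} if $w_0\in\bbq(\sqrt{-1})$, $\rho\in\bbq$, and its closure lies in the chart.

\smallskip
\noindent\textsc{Step I:} \emph{Minimal local expressions.}
Let $(t,\xi)$ be given, and let $x\in C_t$. By Proposition \ref{prop:field}.b, the germ $\xi_x$ is a combination of symbols with entries in $\scM_x\cap k(\xi_x)$. After inverting those entries that have a pole, we may assume that all are holomorphic. Call them $f=(f_l)$. Since $\bbq(f)$ supports $\xi_x$, its algebraic closure is $k(\xi_x)$.

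The same expression represents $\xi$ on a connected neighborhood $V$ of $x$. For each $y\in V$, taking germs embeds $\bbq(f)$ in $\scM_y$. By Proposition \ref{prop:field}.a, the field $k(\xi_y)$ is again the algebraic closure of $\bbq(f)$.

By compactness we obtain finitely many such pairs $(V_i,f_i)$, and concentric rational discs $W_i\Subset W_i'\Subset V_i$, with the $W_i$ covering $C_t$. At a point $y\in V_i\cap V_j$ the fields $\bbq(f_i)$ and $\bbq(f_j)$ have the same algebraic closure $k(\xi_y)$. Clearing denominators in minimal polynomials, we find polynomials $Q_l(Y,Z)$ over $\bbq$ such that, near $y$,
\begin{equation}\label{eq:alg}
Q_l(f_j,f_{i,l})=0,\qquad \frac{\partial Q_l}{\partial Z}(f_j,f_{i,l})\not\equiv0 .
\end{equation}

\noindent\textsc{Step II:} \emph{Countably many types.}
Fix $i$. For each $y\in\overline{W_i'}$ choose $j$ with $y\in W_j$. Choose also a neighborhood $N_y\subset V_i\cap W_j$ on which \eqref{eq:alg} holds, and on which the derivatives in \eqref{eq:alg} have no zeros except possibly $y$. Finitely many $N_y$ cover $\overline{W_i'}$.

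Take a concentric rational disc $U_i$ between $W_i$ and $W_i'$ whose boundary avoids these finitely many points $y$. Cut $\partial U_i$ at rational angles into closed arcs $I$, each inside some $N_y$. Each arc thus comes with an index $j$ such that $I\subset U_j$, and with polynomials $Q_{I,l}$ satisfying \eqref{eq:alg} whose derivatives have no zeros on $I$.

Finally choose a basic neighborhood $T'$ of $t$ with three properties: the discs $\overline{U_i}\times T'$ lie in their charts; the $U_i\times T'$ cover $\scC_{T'}$; and each $I\times T'$ lies in a strictly smaller concentric subdisc of the corresponding $U_j\times T'$.

We call the list consisting of $T'$, the discs $U_i$, the numbers of functions, the coefficients $c_{i,J}$, the arcs with their indices, and the polynomials $Q_{I,l}$ a \emph{type}. There are countably many types.

\smallskip
\noindent\textsc{Step III:} \emph{A fixed type.}
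Let $A(U_i)$ be the space of holomorphic functions on $U_i$ which are continuous up to the boundary, with boundary values in the Sobolev space $W^{1,2}(\partial U_i)$. It is a separable Hilbert space. Recall that $W^{1,2}$ of an arc is a Banach algebra of continuous functions, in which a function without zeros is invertible. Put
\[
E=\bigoplus_{i,l}A(U_i),\qquad E'=\bigoplus_{I,l}W^{1,2}(I),
\]
and define
\[
\Psi\colon E\times T'\to E',\qquad \Psi(f,t)=\Big(Q_{I,l}(f_j,f_{i,l})\big|_{I\times\{t\}}\Big)_{I,l}.
\]
This map is holomorphic. Indeed, $t$ enters only through the restriction of $f_j$ to an arc that moves holomorphically within a compact part of $U_j$, and Cauchy's formula applies there.

Let $\Sigma\subset\Psi^{-1}(0)$ be the set of points at which every $\partial Q_{I,l}/\partial Z$ has no zeros on $I$. By Step II, every pair $(t,\xi)$ of this type is represented by a point of $\Sigma$.

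Fix $(f,t)\in\Sigma$. For $v\in E$ one has
\[
d\Psi(v,0)_{I,l}=\frac{\partial Q_{I,l}}{\partial Z}\,v_{i,l}+\sum_m\frac{\partial Q_{I,l}}{\partial Y_m}\,v_{j,m}\qquad\text{on }I .
\]
The first coefficient is invertible, and the arcs cover the circles $\partial U_i$. Therefore
\[
\|v\|_E\le c\,\big(\|d\Psi(v,0)\|_{E'}+\|\kappa v\|\big),\qquad \kappa v=(v_{j,m}|_I)_{I,m}.
\]
The operator $\kappa$ is compact by Montel's theorem, because each $I$ lies in the interior of its $U_j$. It follows that $d\Psi$ has finite-dimensional kernel and closed range on $E$. The same then holds on the whole tangent space of $E\times T'$, in which $E$ has finite codimension.

Let $\Pi$ be the orthogonal projection of $E'$ onto the range of $d\Psi$. By the implicit function theorem, the zero set of $\Pi\circ\Psi$ near $(f,t)$ is a finite-dimensional complex submanifold $P$. It contains a neighborhood of $(f,t)$ in $\Sigma$. Since $E\times T'$ is second countable, countably many such $P$ cover $\Sigma$. Each carries a presentation: $\tau$ is the projection to $T'$, and the functions $f_{i,l}$ are given by evaluation.
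\end{proof}

\section{A reciprocity law in families}\label{sec:rec}

Fix finitely many holomorphic sections $y_k$ of $\scC\to T$ and elements $\alpha_k\in\Lambda^{n-1}(\scO(T))$. Put
\[
Z(t)=\sum_k y_k(t)\otimes\alpha_k(t)\ \in\ \bigoplus_{x\in C_t}K_{n-1}(\bbc).
\]

\begin{theorem}\label{thm:rec}
Assume $\scC=C\times T$. The set of $t$ for which $Z(t)\in\partial H^0(C,\scK_n^{\mer})$ lies in countably many submanifolds of $T$ on each of which
\begin{equation}\label{eq:rec}
\sum_k\dlog\alpha_k\wedge y_k^*\omega=0
\end{equation}
holds for $\omega=1$ and for all $\omega\in H^0(C,\Omega^1)$.
\end{theorem}

\subsection{Generic points}
In this subsection the family $\scC\to T$ is arbitrary. For use in Section \ref{sec:reg} we also fix a holomorphic map $\varpi$ from $T$ to a complex manifold.

\begin{definition}\label{def:prep}
A presentation over a connected manifold $P$ is \emph{prepared} if:
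\begin{enumerate}[i.]
\item $\tau$ and $\varpi\circ\tau$ have constant rank;
\item there are finitely many disjoint sections $x_\nu$ of $\scC_P$, which include the pull-backs of the $y_k$, and each of which lies in one of the discs;
\item each $f_{i,l}$ is a unit times a product of powers of functions $w-w(x_\nu)$ with $x_\nu\subset U_i$.
\end{enumerate}
\end{definition}

In that case, choose for each $\nu$ a disc $U_i$ containing $x_\nu$. Near $x_\nu$ one can expand $\Xi_i=(w-w(x_\nu))\wedge B+B'$, where $B$ and $B'$ involve only units. Put $\beta_\nu=x_\nu^*B\in\Lambda^{n-1}(\scO(P))$. Then $\dlog\Xi_i$ has a logarithmic pole along $x_\nu$ with residue $\dlog\beta_\nu$. At an effective point $p$, the tame symbol of $\Xi_p$ at $x_\nu(p)$ is $\beta_\nu(p)$.

Let $R\subset\scO(P)$ be the $\bbq$-algebra generated by the functions occurring in the $\beta_\nu$ and the $\tau^*\alpha_k$. For $x\in U_i\cap U_j$, let $R_{ij,x}\subset\scO_{\scC_P,x}$ be the $\bbq$-algebra generated by the germs of $f_i$ and $f_j$. We call $p$ \emph{generic} if evaluation at $p$ is injective on $R$, and restriction to $C_p$ is injective on $R_{ij,x}$ for all $i,j$ and all $x\in U_i\cap U_j\cap C_p$. The following lemma is proved in the Appendix.

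\begin{lemma}\label{lem:strat}
In Theorem \ref{thm:fin} one may require that the presentations be prepared and that the point $p$ be generic.
\end{lemma}

At a generic point, the relations that hold on one fiber spread to the family.

\begin{lemma}\label{lem:spread}
Let $p$ be a generic effective point of a prepared presentation, with $\partial\Xi_p=Z(\tau(p))$.
\begin{enumerate}[\rm a.]
\item For $x\in U_i\cap U_j\cap C_p$ one has $\Xi_i=\Xi_j$ in $K_n(\mathrm{Frac}\,R_{ij,x})$.
\item After shrinking the discs slightly, the forms $\dlog\Xi_i$ glue over a neighborhood $P'$ of $p$ to an $n$-form $\Phi$ on $\scC_{P'}$. It is holomorphic off the $x_\nu$, and along $x_\nu$ it has a logarithmic pole with residue $\sum_{k:\,y_k=x_\nu}\tau^*\dlog\alpha_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction to $C_p$ embeds $\mathrm{Frac}\,R_{ij,x}$ in $\scM_x$, and $\Xi_i$, $\Xi_j$ agree in $K_n(\scM_x)$. So a.\ follows from Facts \ref{facts}.b. In the same way, the embedding $\mathrm{Frac}\,R\to\bbc$ gives
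\[
\beta_\nu=\sum_{k:\,y_k=x_\nu}\tau^*\alpha_k\qquad\text{in }K_{n-1}(\mathrm{Frac}\,R).
\]
Choose smaller concentric discs $U_i'$ which still cover $C_p$. By a., the forms $\dlog\Xi_i$ and $\dlog\Xi_j$ agree on a neighborhood in $\scC_P$ of the compact set $\overline{U_i'}\cap\overline{U_j'}\cap C_p$. Since $\pi$ is proper, over a small $P'$ the $U_i'$ cover and the forms agree on all overlaps. The displayed identity gives the residues.
\end{proof}

\subsection{Proof of the reciprocity law}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
By Lemma \ref{lem:strat}, each $t$ in question is $\tau(p)$ for a point $p$ as in Lemma \ref{lem:spread}, on one of countably many manifolds $P$. Since $\tau$ has constant rank, $\tau(P)$ is a countable union of submanifolds onto which open parts of $P$ submerge. It is therefore enough to show that the pull-back of \eqref{eq:rec} holds on $P$. As $P$ is connected, we may check this near $p$.

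The form $\Theta=\Phi\wedge\omega$ on $C\times P'$ has logarithmic poles along the $x_\nu$. Its part of degree one in the direction of $C$ is a meromorphic $1$-form on $C$ with values in forms on $P'$. Near a section $w=x(p)$ write
\[
\Theta=\frac{dw-dx}{w-x}\wedge(\varphi'+dw\wedge\varphi'')+\text{(holomorphic)},
\]
with $\varphi',\varphi''$ holomorphic and free of $dw$. The singular terms containing $dw$ add up to $\frac{dw}{w-x}\wedge(\varphi'+dx\wedge\varphi'')$. So the residue on $C$ is the Poincar\'e residue of $\Theta$ along the section. By the residue theorem on $C$ these residues have sum zero. By Lemma \ref{lem:spread}.b, their sum is the pull-back of the left side of \eqref{eq:rec}.
\end{proof}

\subsection{Detecting the kernel of the regulator}
For an invariant holomorphic $1$-form $\theta$ on $\Pic^0(X)$, let $\theta_i$ be its pull-back to $B_N$ by $L_i$, and put
\[
\Omega_\theta=\sum_{i=1}^N\frac{da_{i2}}{a_{i2}}\wedge\dots\wedge\frac{da_{in}}{a_{in}}\wedge\theta_i .
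\]

\begin{proposition}\label{prop:iso}
Let $b,b'\colon T\to B_N$ be holomorphic. The set of $t$ with $\An\,z(b(t))=\An\,z(b'(t))$ lies in countably many submanifolds of $T$ on which $b^*\Omega_\theta=b'^*\Omega_\theta$ for all $\theta$.
\end{proposition}

\begin{proof}
Choose a smooth connected curve $C\subset X$, of genus $g$, such that $H^1(X,\scO)\to H^1(C,\scO)$ is injective. A general linear section will do. Every $\theta$ is then the pull-back of an invariant form on $\Pic^0(C)$.

The statement is local on $T$. For a divisor $F$ of degree $g$, consider the map
\[
C^g\to\Pic^0(C),\qquad (y_k)\mapsto\scO\Big(\sum y_k-F\Big).
\]
It is a local isomorphism at a general point, and by choosing $F$ we can give that point any prescribed image. It pulls the invariant forms back to the forms $\sum y_k^*\omega$ with $\omega\in H^0(C,\Omega^1)$.

Hence, locally on $T$, each line bundle occurring in $b(t)$ or $b'(t)$ restricts on $C$ to $\scO(\sum y_k(t)-F)$, with $y_k$ holomorphic and $F$ constant. Multiply these divisors by the corresponding symbols, and let $Z(t)$ be the sum for $b$ minus the sum for $b'$. If the two analytic classes agree at $t$, so do their restrictions to $C$. Then $Z(t)\in\partial H^0(C,\scK_n^{\mer})$ by \eqref{eq:gersten}. Now apply Theorem \ref{thm:rec}. For a $1$-form $\omega$ the constant divisors contribute nothing to \eqref{eq:rec}, and the remaining terms give $b^*\Omega_\theta-b'^*\Omega_\theta$.
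\end{proof}

\begin{proof}[Proof of Theorem A]
a. Apply Proposition \ref{prop:iso} to the two projections $q_1,q_2$ of $B_N\times B_N$. The pairs with the same analytic class lie in countably many connected submanifolds $Y$ on which $q_1^*\Omega_\theta=q_2^*\Omega_\theta$ for all $\theta$. After stratifying, we may assume that $q_1$ and $q_2$ have constant rank on each $Y$. The $Y$ on which $q_1$ is not a submersion have thin image under $q_1$, and we discard them.

Since $\Pic^0(X)\ne0$, no nonzero tangent vector of $B_N$ has zero contraction with all the $\Omega_\theta$. So on a remaining $Y$ the common kernel of the forms $q_1^*\Omega_\theta$ is $\ker dq_1$. These forms equal the $q_2^*\Omega_\theta$, hence $\ker dq_2\subset\ker dq_1$. Also
\[
\dim\ker dq_2\ge\dim Y-\dim B_N=\dim\ker dq_1 ,
\]
so the two kernels coincide. Thus $q_2$ is constant on each of the countably many components of a fiber of $q_1|_Y$. This proves a.

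b. If $H^1(X,\scO)\ne0$, part a.\ shows that $\An\circ z$ takes uncountably many values, while $\Reg\circ z=0$.

Suppose instead that $n\ge3$. Take an ample line bundle $L$ and a smooth curve $C\subset X$, and write $L|_C=\scO(F)$. On $T=(\bbc^\times)^{n-1}$ let $\alpha(t)$ be the wedge product of the coordinates. Fix $t_0$ and put $Z(t)=F\otimes(\alpha(t)-\alpha(t_0))$. For $\omega=1$ the left side of \eqref{eq:rec} is $\deg F\cdot\dlog\alpha$, which vanishes nowhere on $T$. By \eqref{eq:gersten} and Theorem \ref{thm:rec}, every fiber of $t\mapsto\An([L]\cdot\alpha(t))$ is thin. So this map takes uncountably many values, while $\Reg([L]\cdot\alpha(t))=0$.
\end{proof}

\section{The regulator map}\label{sec:reg}

\subsection{Curves over $\overline\bbq$}
Theorem B.a follows from an explicit construction.

\begin{theorem}\label{thm:explicit}
Let $C=\Gamma\backslash\bbh$, where $\Gamma$ is a cocompact Fuchsian group, possibly with torsion, contained in $\mathrm{PSL}_2(k)$ for a number field $k\subset\bbr$. For each $\omega\in H^0(C,\Omega^1)$ there is a section $\xi_\omega\in H^0(C,\scK_2)$ with
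\[
\reg(\xi_\omega)(\gamma)=-\frac12\im\int_\gamma\omega\pmod\Delta\qquad\text{for all }\gamma\in H_1(C,\bbz).
\]
\end{theorem}

\begin{proof}
Let $(e_j)$ be a basis of $k$ over $\bbq$, and $(e_j^*)$ the dual basis for the trace form. The tensor $\epsilon=\sum e_j\otimes e_j^*\in k\otimes_\bbq k$ is the separability idempotent. It is symmetric, it satisfies $(c\otimes1)\epsilon=(1\otimes c)\epsilon$ for $c\in k$, and $\sum e_je_j^*=1$. For holomorphic germs $u,v$ define
\[
\langle u,v\rangle=\sum_j\exp(e_ju)\wedge\exp(e_j^*v)\ \in\ \Lambda^2(\scO).
\]
This pairing is $\bbq$-bilinear and antisymmetric, and $\langle cu,v\rangle=\langle u,cv\rangle$ for $c\in k$. In particular $\langle cu,u\rangle=0$. Hence
\begin{equation}\label{eq:sl2}
\langle au+bv,\,cu+dv\rangle=\langle u,v\rangle\qquad\text{for }\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}_2(k).
\end{equation}

We may assume $\omega\ne0$. Write its pull-back to $\bbh$ as $g(\zeta)\,d\zeta$, and put
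\[
f=\sqrt g,\qquad u=\zeta f,\qquad v=f .
\]
Since $g$ has weight two, an element $\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $\Gamma$ pulls $(u,v)$ back to $\pm(au+bv,cu+dv)$. Let $S\subset C$ be the finite set of images of elliptic points and of zeros of $g$. By \eqref{eq:sl2}, on $C-S$ the germ $\langle u,v\rangle$ depends neither on the lift to $\bbh$ nor on the square root. So it defines a section of $\scK_2$ on $C-S$.

Let $x\in S$, and choose $\zeta_0\in\bbh$ above it. The functions $u,v$ are holomorphic in $s$, where $s^2=(\zeta-\zeta_0)/(\zeta-\bar\zeta_0)$. The field $\scM'$ of meromorphic germs in $s$ is a finite cyclic extension of $\scM_x$. Each of its automorphisms over $\scM_x$ covers an element of $\Gamma$, and so fixes $\langle u,v\rangle$. By Facts \ref{facts}.b, the class of $\langle u,v\rangle$ descends to $K_2(\scM_x)$. Its tame symbol is zero, since over $\scM'$ it is a sum of symbols of units. So it lies in $K_2(\scO_x)$. The identity expressing the descent involves finitely many functions and thus holds near $x$. Therefore the section extends across $S$ to $\xi_\omega\in H^0(C,\scK_2)$.

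Take a loop $\gamma$ in $C-S$. The local lifts $\langle u,v\rangle$ already agree in $\Lambda^2(\scO)$, so no dilogarithms occur in \eqref{eq:period}. Since the $e_j,e_j^*$ are real and $\sum e_je_j^*=1$,
\begin{align*}
\eta\langle u,v\rangle&=\re u\;d\im v-\re v\;d\im u\\
&=\tfrac12\im(u\,dv-v\,du)+\tfrac12\,d\im(\bar uv)
=-\tfrac12\im\omega-\tfrac12\,d\big(|g|\im\zeta\big).
\end{align*}
The function $|g|\im\zeta$ is $\Gamma$-invariant, so the last term has no periods.
\end{proof}

\begin{proof}[Proof of Theorem B.a]
By Belyi's theorem \cite{Bel} there is a map $C\to\mathbb P^1$ branched only over $0,1,\infty$. Let $m\ge4$ be a multiple of all ramification indices. Then $C=\Gamma\backslash\bbh$ for a subgroup $\Gamma$ of finite index in the triangle group of type $(m,m,m)$.

The sides of a hyperbolic triangle with angles $\pi/m$ have algebraic hyperbolic cosines, so the triangle can be placed in $\bbh$ with algebraic vertices. The generating rotations then have real algebraic entries, and Theorem \ref{thm:explicit} applies. Every class in $H^1(C,\bbr)$ is of the form $[\im\omega]$, and $H^1(C,\bbr)\to H^1(C,\bbr/\Delta)$ is onto.
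\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem B.b]
Let $\scC\to T$ be the universal family over Teichm\"uller space of genus $g$; for $g=1$ use the usual family over the upper half-plane. Let $\varpi$ be the period map, and identify all the groups $H^1(C_t,\bbr)$ with one space $H$. Let $G_t\subset H$ be the preimage of the image of $\reg$ for $C_t$. We show that $G_t$ has measure zero for all but countably many $t$, and is countable for very general $t$.

Apply Lemma \ref{lem:strat} with $n=2$ and $Z=0$. Let $p$ be a generic effective point with $\partial\Xi_p=0$, on one of the countably many manifolds $P$. The $2$-form $\Phi$ of Lemma \ref{lem:spread} has zero residues, so it is holomorphic on $\scC_{P'}$.

Choose loops $\gamma$ on $C_p$ which form a basis of homology and avoid the $x_\nu$. Cut them as in \eqref{eq:period}. By Lemma \ref{lem:spread}.a, near each $o_s$ the difference $\Xi_{i(s+1)}-\Xi_{i(s)}$ is a combination of elements $h\wedge(1-h)$ with $h$ meromorphic on $\scC_P$. By genericity, the numerators and denominators of the $h$ and $1-h$ do not vanish identically on $C_p$. After moving $o_s$ slightly, they are units at $o_s$.

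Carry the loops to nearby fibers by a smooth local trivialization of $\scC\to T$. After shrinking $P'$, formula \eqref{eq:period} defines a smooth map $r\colon P'\to H$. It lifts $\reg(\Xi_{p'})$ for every effective $p'\in P'$ with $\partial\Xi_{p'}=0$. Countably many such $P'$ contain all the points $p$ under consideration. Hence each $G_t$ lies in a countable union of translates of the sets $r(P'\cap\tau^{-1}(t))$.

Let $v$ be a local holomorphic vector field on $P'$ tangent to the fibers of $\tau$. It lifts to the vector field $(0,v)$ on $\scC\times_TP'$. When we differentiate \eqref{eq:period} along $v$, the end point terms cancel the derivatives of the dilogarithms. Since $d\eta=\im\dlog$, we get
\[
dr(v)(\gamma)=\im\int_\gamma\iota_v\Phi .
\]
Now $\iota_v\Phi$ is a holomorphic $1$-form on the total space. So its restriction to a fiber $C_{p'}$ lies in the kernel $N_{p'}$ of the connecting map
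\[
H^0(C_{p'},\Omega^1)\longrightarrow T^*_{p'}P\otimes H^1(C_{p'},\scO).
\]
This map is cup product with the Kodaira--Spencer class, that is, the differential of $\varpi\circ\tau$ \cite[Ch.~10]{Voi}.

Suppose $\tau$ is not constant. The fibers of $\varpi$ are countable by Torelli's theorem, so $\varpi\circ\tau$ is not constant. Having constant rank, it has nonzero differential everywhere. Thus every $N_{p'}$ is a proper subspace of $H^0(C_{p'},\Omega^1)$. The restriction of $r$ to a fiber of $\tau$ is then nowhere submersive, and its image has measure zero by Sard's theorem. The presentations with constant $\tau$ account for only countably many $t$. This proves the first assertion.

Suppose $\tau$ is a submersion. By Serre duality, an element of $N_{p'}$ has zero product with every holomorphic $1$-form in $H^0(C_{p'},(\Omega^1)^{\otimes2})$. So $N_{p'}=0$, and $r$ is locally constant on the fibers of $\tau$. The presentations for which $\tau$ is not a submersion have thin image in $T$. This proves the second assertion.
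\end{proof}

\section{Examples and beyond}

\subsection{Algebraic classes that vanish analytically}
The following adapts the example of Esnault and Levine \cite{EL}. Together with Theorem A, it shows that on an irregular variety $\An$ kills part, but not all, of the kernel of $\Reg$.

\begin{proposition}\label{prop:kernel}
If $H^1(X,\scO)\ne0$, then $\An$ is not injective on the kernel of $\Reg$ in $CH^2(X,1)$.
\end{proposition}

\begin{proof}
Let $(\gamma_{ij})$ be a cocycle representing a nonzero class in $H^1(X,\bbz)$. For $u\in\bbc^\times$ let $L_u$ be the line bundle with transition functions $u^{\gamma_{ij}}$. Since $u\wedge u=0$, we have $\An\,z(L_u,u)=0$ for every $u$.

The Zariski closure of the subgroup $\{(L_u,u)\}$ of $\Pic^0(X)\times\bbc^\times$ is connected and maps onto $\bbc^\times$. So it equals $A\times\bbc^\times$ for an abelian subvariety $A$. Here $A\ne0$, because $H^1(X,\bbz)$ injects into $H^1(X,\scO)$. Let $k$ be a countable algebraically closed field over which $X$ and $A$ are defined. For all but countably many $u$, the point $(L_u,u)$ is a generic point of $A\times\bbc^\times$ over $k$.

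Suppose $z(L_u,u)=0$ for one such $u$. Applying $\mathrm{Aut}(\bbc/k)$, we find that $z$ vanishes at all generic points over $k$, and these form a set of full measure. But some $\Omega_\theta$ vanishes nowhere on $A\times\bbc^\times$. By Proposition \ref{prop:iso}, with $b'$ constant, the fibers of $\An\circ z$ there are thin. This is a contradiction.
\end{proof}

\subsection{Beyond degree one}\label{subsec:beyond}
A trivialization of a class in $H^1$ is a $0$-cochain, and two of its components are compared on each overlap. This is what forces the local fields of definition to coincide in Step I. A trivialization of the class of a zero-cycle in $H^2(X^{\an},\scK_2)$ is a $1$-cochain. Its components satisfy three-term relations, which do not make any one of them algebraic over another. The proof of Theorem \ref{thm:fin} therefore gives nothing for the Albanese kernel of a surface, and we make no claim about it.

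\appendix
\section{Proof of the stratification lemma}

\begin{proof}[Proof of Lemma \ref{lem:strat}]
We prove the following by induction on $\dim P$. Given a presentation over a connected manifold $P$, there are countably many connected submanifolds of $P$ such that:
\begin{itemize}
\item the restriction of the presentation to each of them is prepared, after shrinking the discs;
\item every effective point is a generic point of one of them.
\end{itemize}
By second countability we may work locally near effective points. By induction we may discard thin subsets, which are empty when $\dim P=0$.

Near an effective point $p_0$, shrink the discs so that they still cover and no $f_{i,l}$ vanishes on the boundary circle of $U_i\cap C_{p_0}$. Over a neighborhood of $p_0$, Weierstrass preparation writes each $f_{i,l}$ as a unit times a monic polynomial in $w$ with holomorphic coefficients. Off a proper analytic subset, each of these polynomials has its maximal number of distinct roots. There the roots are locally holomorphic functions with constant multiplicities.

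Localize so that these roots and the $y_k$ form finitely many sections over a connected base. Discard the proper analytic subsets on which two distinct sections meet, or on which $\tau$ or $\varpi\circ\tau$ fails to have maximal rank. Localize once more so that each section lies in a single disc. The presentation is now prepared.

It remains to see that the non-generic points form a thin set. The ring $R$ is countable, and each of its nonzero elements vanishes on a proper analytic subset. Next, suppose that a polynomial $G$ over $\bbq$ in $f_i,f_j$ has nonzero germ at $x\in C_p$, but vanishes on $C_p$ near $x$. In the coordinates of $U_i$, choose a connected box $V\times P'\subset U_i\cap U_j$ containing $x$, from a fixed countable basis. Then $p$ lies in
\[
\{p'\in P' : G\text{ vanishes on }V\times\{p'\}\},
\]
which is a proper analytic subset of $P'$. There are only countably many polynomials and boxes, so the proof is complete.
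\end{proof}

\end{document}
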